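\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\def\R{\mathbb{R}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\ve{\varepsilon}
\def\eop{\hfill$\square$\medskip}
\begin{document}
\title{An Explicit Hessian Equation for the Singular Solutions in Five Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note concerns fully nonlinear equations
$$F(D^2u)=0\leqno(1.1)$$
in a domain of $\R^n$. The function $F$ is defined on the space $S^2(\R^n)$ of real symmetric matrices, which we equip with the Euclidean norm $|M|=(\tr M^2)^{1/2}$. It is {\it uniformly elliptic} if, for some constant $C\ge1$,
$$C^{-1}|Z|\le F(M+Z)-F(M)\le C|Z|\quad\text{for all $M$ and all $Z\ge0$}.\leqno(1.2)$$
Such a function is automatically Lipschitz. We write $\lambda_1(M)\le\dots\le\lambda_n(M)$ for the eigenvalues of $M$ and $\sigma_j(M)$ for their elementary symmetric functions. One calls (1.1) a {\it Hessian} equation if $F$ depends on the eigenvalues alone, that is,
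$$F({}^tOMO)=F(M)\quad\text{for all }O\in O(n).\leqno(1.3)$$
One calls it an {\it Isaacs} equation if it has the form
$$\sup_b\inf_a\,\tr(A_{ab}D^2u)=0,\leqno(1.4)$$
where $\mu I\le A_{ab}\le\mu^{-1}I$ for a fixed $\mu>0$.

Viscosity solutions of uniformly elliptic equations (1.1) are locally of class $C^{1,\alpha}$ for some $\alpha>0$, see [CC]. Nadirashvili and Vl\u adu\c t discovered that they need not be classical [NV1], and later found singular solutions of Hessian equations in dimensions $12$ and higher [NV2], [NV3]. With Tkachev [NTV1] they obtained the non-classical solution $P_5(x)/|x|$ in dimension five, where
$$P_5(x)=x_1^3+\frac{3x_1}2\left(z_1^2+z_2^2-2z_3^2-2x_2^2\right)+\frac{3\sqrt3}2\left(x_2z_1^2-x_2z_2^2+2z_1z_2z_3\right)$$
is Cartan's isoparametric cubic in $x=(x_1,x_2,z_1,z_2,z_3)$. The monograph [NTV2] surveys these constructions. Our purpose is to give a short proof of the main theorem of [NV4], which shows that no exponent $\alpha>0$ works for all equations in dimension five.

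\bigskip
{\bf Theorem 1.1} (Nadirashvili--Vl\u adu\c t){\bf .} {\it For every $\delta\in[0,1)$ there is a $C^\infty$ function $F$ on $S^2(\R^5)$, satisfying $(1.2)$ and $(1.3)$, such that
$$w(x)=P_5(x)/|x|^{1+\delta},\qquad w(0)=0,$$
is a viscosity solution of $(1.1)$ in the unit ball $B\subset\R^5$.}

\bigskip
The proof in [NV4] first orders the eigenvalues of $D^2w$. It then shows, by a long case analysis, that the differences $D^2w(x)-{}^tO\,D^2w(y)\,O$ are uniformly hyperbolic. Finally it checks that a certain quintic equation is elliptic along $w$. These steps rely on MAPLE. For $\delta=0$, Chu [Ch1], [Ch2] recently estimated the differences $D^2w(x)-D^2w(y)$ by hand, for a much larger family of cubics. The resulting operators are Lipschitz and are not claimed to be smooth or Hessian, and the case $\delta>0$ is not treated there.

We neither compare Hessians at different points nor locate the crossings of their eigenvalues. Instead we write down an operator on all of $S^2(\R^5)$:
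$$F_0(M)=\lambda_3\big(\Lambda(M)+\ell(M)J\big)+\eta\tr M.\leqno(1.5)$$
Here $\Lambda(M)=\diag(\lambda_1(M),\dots,\lambda_5(M))$, all entries of the matrix $J$ equal $1$, $\eta$ is a positive constant, and $\ell$ is a nondecreasing function of $M$ built from $\tr M$ and $|M|$. The ellipticity of $F_0$ follows from the monotonicity of eigenvalues. The equation $F_0(D^2w)=0$ comes down to one determinant identity, and the monotonicity of $\ell$ to one elementary inequality. Both are checked by hand. It remains only to mollify $F_0$ away from the Hessians of $w$.

Several ingredients are borrowed. The spectrum of $D^2w$ was found, in another parametrization, in [NTV1] and [NV4]. The terms $\sigma_5$ and $\sigma_1\sigma_4$ of the quintic in [NV4, Corollary 3.1] suggested looking at $\sigma_5+\ell\sigma_4$, and [NV4, Lemma 2.1] also smooths a Lipschitz operator by mollifying and patching. The determinantal model of $P_5$ is classical, cf.\ [Tk], [Ch1]. Taking one root of a real-rooted polynomial as an elliptic operator, and adding a multiple of the trace to make it uniformly elliptic, are devices from the work of Harvey and Lawson on G\aa rding polynomials [HL]. As far as we know, formula (1.5) and the choice of $\eta$ which makes it work are new.

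Since $F_0$ is homogeneous, we also recover the corollary given in [NV4].

\bigskip
{\bf Corollary 1.2.} {\it For every $\delta\in[0,1)$ the function $w$ is a viscosity solution in $B$ of a uniformly elliptic Isaacs equation $(1.4)$.}

\bigskip
Section 2 contains a smoothing lemma and some linear algebra. The operator (1.5) is constructed, and both statements are proved, in Section 3.

\section{Preliminary results}

We first reduce the theorem to finding an operator which is smooth only near the Hessians of the solution.

\bigskip\noindent
{\bf Lemma 2.1.} {\it Let $u$ be an odd function on $\R^n$, smooth outside $0$ and positively homogeneous of order $2-\delta$, where $0\le\delta<1$. Let $F_0$ be odd, positively homogeneous of order $1$, and satisfy $(1.2)$ and $(1.3)$. Suppose that, for every unit vector $x$, the function $F_0$ vanishes at $D^2u(x)$ and is smooth near this matrix. Then $u$ is a viscosity solution in the unit ball both of $F_0(D^2u)=0$ and of an equation $(1.1)$ with a smooth $F$ satisfying $(1.2)$ and $(1.3)$.}

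\medskip
{\it Proof.} Put
$$K_1=\{{}^tO\,D^2u(x)\,O:\ |x|=1,\ O\in O(n)\},\qquad K=\bigcup_{t\ge1}tK_1 .$$
The set $K$ is invariant under conjugation and under $M\mapsto-M$. It contains $D^2u(x)=|x|^{-\delta}D^2u(x/|x|)$ for $0<|x|\le1$, and $F_0=0$ on $K$. By compactness, $F_0$ is smooth on the $\rho$-neighbourhood of $K_1$ for some $\rho>0$. By homogeneity it is smooth on the $\rho$-neighbourhood of $K$.

Let $\varphi_t\ge0$ be a radial mollifier on $S^2(\R^n)$ supported in $\{|M|\le t\}$. Let $\chi$ be the convolution of $\varphi_{\rho/4}$ with the indicator function of the $\rho/2$-neighbourhood of $K$. Then $0\le\chi\le1$, $\chi=1$ on $K$, the gradient of $\chi$ is bounded, and $F_0$ is smooth near the support of $\chi$. Set
$$F_t=F_0*\varphi_t,\qquad F=\chi F_0+(1-\chi)F_t .$$
The function $F$ is smooth and odd, satisfies (1.3), and vanishes on $K$. Its derivative in a direction $Z\ge0$ is
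$$\partial_ZF=\chi\,\partial_ZF_0+(1-\chi)\,\partial_ZF_t+(F_0-F_t)\,\partial_Z\chi .$$
Convolution preserves (1.2), so the sum of the first two terms lies between $C^{-1}|Z|$ and $C|Z|$. The last term is $O(t)|Z|$ uniformly on $S^2(\R^n)$, because $F_0$ is Lipschitz. Hence $F$ is uniformly elliptic for small $t$.

In the punctured ball $u$ solves (1.1) classically. Suppose that a $C^2$ function $\phi$ touches $u$ from above at $0$. Then $\phi(0)=0$ and $\phi(x)+\phi(-x)\ge u(x)+u(-x)=0$ for small $x$. Thus $D^2\phi(0)\ge0$, and $F(D^2\phi(0))\ge F(0)=0$. Test functions from below are treated symmetrically. The same argument applies to $F_0$. \eop

Next we recall the symmetry of the Cartan cubic. With
$$d_1=-x_1-\sqrt3x_2,\qquad d_2=-x_1+\sqrt3x_2,\qquad d_3=2x_1,$$
its definition reads
$$P_5(x)=x_1^3-3x_1x_2^2-\frac32\sum_{j=1}^3d_jz_j^2+3\sqrt3\,z_1z_2z_3 .\leqno(2.1)$$

\noindent
{\bf Lemma 2.2.} {\it Every unit vector of $\R^5$ can be taken to a point
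$$x_\theta=(\cos\theta,\sin\theta,0,0,0)$$
by an orthogonal transformation preserving $P_5$.}

\medskip
{\it Proof.} Identify $\R^5$ with the traceless symmetric $3\times3$ matrices by
$$x\mapsto X=\begin{pmatrix}d_1&\sqrt3z_3&\sqrt3z_2\\ \sqrt3z_3&d_2&\sqrt3z_1\\ \sqrt3z_2&\sqrt3z_1&d_3\end{pmatrix}.$$
Then $\tr X^2=6|x|^2$, and $\det X=2P_5(x)$ by (2.1). Conjugation by $O(3)$ preserves both quantities and can be used to diagonalize $X$. \eop

Finally, we use two standard facts about matrices.

\bigskip\noindent
{\bf Lemma 2.3.} {\it $(i)$ If $M\le M'$, then $\lambda_i(M)\le\lambda_i(M')$ for all $i$.

$(ii)$ Let $E$ be a diagonal $5\times5$ matrix and $t\in\R$. Then
$$\det(E+tJ)=\sigma_5(E)+t\sigma_4(E).$$
If $E$ is invertible, the kernel of $E+tJ$ has dimension at most one.}

\medskip
{\it Proof.} Part (i) is Weyl's consequence of the min-max principle. All columns of $J$ equal ${\bf 1}={}^t(1,\dots,1)$, so the formula in (ii) follows from the multilinearity of the determinant. If $(E+tJ)v=0$, then $Ev\in\R{\bf 1}$, which gives the last claim. \eop

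\section{Proofs}

Fix $\delta$ and put $\ve=1-\delta\in(0,1]$. By Lemma 2.2 it is enough to know $D^2w$ at the points $x_\theta$. Throughout we write
$$c=\cos3\theta,\qquad s=\sin3\theta,\qquad q=c^2,\qquad \theta_j=\theta+2\pi j/3\quad(j=1,2,3).$$
The numbers $\cos\theta_j$ are the three roots of $4y^3-3y=c$. Therefore
$$\prod_j(y-6\cos\theta_j)=y^3-27y-54c,\quad\ \sum_j\cos\theta_j=0,\quad\ \sum_j\cos^2\theta_j=\frac32.\leqno(3.1)$$

\noindent
{\bf Lemma 3.1.} {\it In a suitable orthonormal basis, $M_\theta:=D^2w(x_\theta)$ equals
$$\begin{pmatrix}(\ve+\ve^2)c&-3\ve s\\-3\ve s&(\ve-8)c\end{pmatrix}\oplus\diag\big(-6\cos\theta_j-(2-\ve)c\big)_{j=1,2,3}.$$
Moreover,
$$\tr M_\theta=-mc,\qquad |M_\theta|^2=a_0+a_1q,\leqno(3.2)$$
where $m=(2-\ve)(7+\ve)$ and the constants $a_0,a_1$ satisfy $0<a_1<\frac32a_0$.}

\medskip
{\it Proof.} Use polar coordinates $r,\theta$ in the $(x_1,x_2)$-plane, so that $d_j=2r\cos\theta_j$. By (2.1),
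$$w=r^{1+\ve}\cos3\theta-r^{\ve-1}\sum_j\Big(3\cos\theta_j+\frac{2-\ve}2\cos3\theta\Big)z_j^2+O(|z|^3).$$
There are no terms linear in $z$, so the Hessian at $z=0$ splits into two blocks, and the second one is as stated. In the polar frame, the first block has entries $w_{rr}$, $(w_\theta/r)_r$ and $w_r/r+w_{\theta\theta}/r^2$. At $r=1$ these equal $(1+\ve)\ve c$, $-3\ve s$ and $(\ve-8)c$.

Now (3.1) gives (3.2) with
$$a_0=54+18\ve^2,\qquad a_1=3(2-\ve)^2+(8-\ve)^2-\ve^2\big(18-(1+\ve)^2\big).$$
Clearly $a_0\ge54$ and $0<a_1\le12+64<81$. \eop

We now shift $M_\theta$ by a multiple of its trace, chosen so that the determinants of the two blocks acquire a common factor. The function $3k^2/(1-k+k^2)$ equals $0$ at $k=0$ and $1$ at $k=\frac12$. So we can fix $k\in(0,\frac12]$ with
$$\ve^2=3k^2/\nu,\qquad\text{where }\ \nu=1-k+k^2 .\leqno(3.3)$$
Since $\nu<1$, we have $k<\ve$. Put
$$\eta=\frac{\ve-k}m>0,\qquad N_\theta=M_\theta+\eta(\tr M_\theta)I=M_\theta-(\ve-k)cI,$$
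and define the positive numbers and functions
$$h=2-k,\quad\ \beta_1=h^3,\quad\ \beta_2=h(1-k)(4-5k),\quad\ R_i(q)=27k+\beta_iq\quad(0\le q\le1).$$

\noindent
{\bf Corollary 3.1.} {\it One has}
$$\sigma_5(N_\theta)=\frac{kc}{\nu}\,R_1(q)^2,\qquad \sigma_4(N_\theta)=\frac1\nu\,R_1(q)R_2(q).$$

{\it Proof.} By Lemma 3.1, $N_\theta=N'\oplus N''$ with
$$N'=\begin{pmatrix}(k+\ve^2)c&-3\ve s\\-3\ve s&(k-8)c\end{pmatrix},\qquad N''=\diag(-6\cos\theta_j-hc).$$
By (3.3), $k+\ve^2=k(1+k)^2/\nu$. Also $(1+k)^2(8-k)-27k=h^3$. Hence
$$\det N'=-\frac k\nu\Big((1+k)^2(8-k)q+27k(1-q)\Big)=-\frac k\nu R_1,$$
$$\tr N'=-\frac c\nu\Big((8-2k)\nu-3k^2\Big)=-\frac c\nu\,h(4-3k+2k^2).$$
Evaluating the cubic in (3.1) and its derivative at $y=-hc$ gives
$$\det N''=-cR_1,\qquad\sigma_2(N'')=3h^2q-27 .$$
The formula for $\sigma_5=\det N'\det N''$ follows. Finally,
$$\sigma_4(N_\theta)=\det N'\,\sigma_2(N'')+\tr N'\det N''=\frac{R_1}\nu\Big(27k+h\,(4-3k+2k^2-3kh)\,q\Big),$$
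and $4-3k+2k^2-3kh=(1-k)(4-5k)$. \eop

Thus $\sigma_5+\ell\sigma_4$ vanishes at $N_\theta$ when $\ell=-kcR_1/R_2$. The next lemma shows that this value is taken at $M_\theta$ by a monotone function on the whole matrix space.

\bigskip\noindent
{\bf Lemma 3.2.} {\it There is a Lipschitz function $\ell$ on $S^2(\R^5)$ which is odd, positively homogeneous of order $1$, smooth outside $0$, satisfies $(1.3)$, and has the properties}
$$\ell(M_\theta)=-kc\,\frac{R_1(q)}{R_2(q)},\qquad\quad\ell(M+Z)\ge\ell(M)\quad\text{\it for all $M$ and all }Z\ge0.$$

{\it Proof.} Let $G=R_1/R_2$. We have
$$\beta_1-\beta_2=hk(5-4k)\in\big(0,\tfrac32h\big],\qquad 27k+\beta_1+\beta_2=27k+h(8-13k+6k^2)\ge8h .$$
So for $q\in[0,1]$ we get $G'>0$ and
$$\frac{qG'}G=\frac{27k(\beta_1-\beta_2)q}{(27k+\beta_1q)(27k+\beta_2q)}\le\frac{\beta_1-\beta_2}{27k+\beta_1+\beta_2}\le\frac3{16}.$$

For $M\ne0$ put $\xi(M)=(\tr M)^2/|M|^2$. By (3.2), $\xi(M_\theta)=m^2q/(a_0+a_1q)$. This expression is an increasing diffeomorphism of $[0,1]$ onto an interval $[0,\xi_1]$. Define $g$ on $[0,\xi_1]$ by $g(\xi)=G(q)$. Then $g>0$, $g'>0$ and
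$$\frac{\xi g'}g=\frac{a_0+a_1q}{a_0}\cdot\frac{qG'}G\le\frac52\cdot\frac3{16}<\frac12 .$$
The function $g$ is rational, and these strict inequalities persist on an open interval containing $[0,\xi_1]$. Multiply $(\log g)'$ by a cutoff with values in $[0,1]$, supported in that interval and equal to $1$ on $[0,\xi_1]$, and integrate. This extends $g$ from $[0,\xi_1]$ to a smooth positive function on $[0,\infty)$ with
$$0\le2\xi g'\le g .\leqno(3.4)$$

Now set
$$\ell(M)=\frac km\,(\tr M)\,g(\xi(M)),\qquad\ell(0)=0 .$$
The value at $M_\theta$ is correct by (3.2). The function $\ell$ is homogeneous of order $1$ and smooth outside $0$, hence Lipschitz. Only monotonicity needs proof. For $M\neq0$,
$$\nabla\ell(M)=\frac km\Big(gI+2\xi g'\Big(I-\frac{\tr M}{|M|^2}M\Big)\Big).$$
Every eigenvalue $\lambda_i$ of $M$ satisfies
$$\lambda_i\tr M-|M|^2=\sum_{j\ne i}\lambda_j(\lambda_i-\lambda_j)\le4\cdot\frac{\lambda_i^2}4\le|M|^2 .$$
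Therefore $I-(\tr M)M/|M|^2\ge-I$. By (3.4), $\nabla\ell\ge\frac km(g-2\xi g')I\ge0$. \eop

With these $\eta$ and $\ell$, formula (1.5) reads
$$F_0(M)=\lambda_3(T(M)),\qquad T(M):=\Lambda(M)+\eta(\tr M)I+\ell(M)J .$$

\noindent
{\bf Proposition 3.1.} {\it The function $F_0$ is odd, positively homogeneous of order $1$, and satisfies $(1.2)$ and $(1.3)$. For every $\theta$ it vanishes at $M_\theta$ and is smooth near $M_\theta$.}

\medskip
{\it Proof.} Homogeneity and (1.3) are clear. Reversing the order of the coordinates takes $\Lambda(-M)$ to $-\Lambda(M)$ and fixes $J$. So $T(-M)$ is conjugate to $-T(M)$, and the middle eigenvalue $F_0$ is odd.

Let $Z\ge0$, and let $L$ be the Lipschitz constant of $\ell$. Lemmas 2.3(i) and 3.2 give
$$0\le\Lambda(M+Z)-\Lambda(M)\le|Z|I,\qquad0\le\ell(M+Z)-\ell(M)\le L|Z| .$$
Since $0\le J\le5I$ and $|Z|\le\tr Z\le5|Z|$, we obtain
$$\eta|Z|\,I\le T(M+Z)-T(M)\le(1+5\eta+5L)|Z|\,I .$$
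A second application of Lemma 2.3(i) proves (1.2).

Next, $T(M_\theta)=\Lambda(N_\theta)+\ell(M_\theta)J$. By Lemma 2.3(ii), Corollary 3.1 and Lemma 3.2,
$$\det T(M_\theta)=\sigma_5(N_\theta)+\ell(M_\theta)\sigma_4(N_\theta)=0 .$$
The eigenvalue $0$ is always simple. Indeed, if $c\ne0$, then $N_\theta$ is invertible by Corollary 3.1, and Lemma 2.3(ii) applies. If $c=0$, then
$$T(M_\theta)=\Lambda(M_\theta)=\diag(-3\sqrt3,\,-3\ve,\,0,\,3\ve,\,3\sqrt3).$$
Consequently the five closed sets $\{\theta\in\R:\lambda_i(T(M_\theta))=0\}$ are disjoint and cover $\R$. By connectedness only one of them is nonempty, and the case $c=0$ shows that it is the one with $i=3$. Thus $F_0(M_\theta)=0$ for all $\theta$.

Finally, put $N=M+\eta(\tr M)I$. By Lemma 2.3(ii),
$$\det(T(M)-yI)=\sigma_5(N-yI)+\ell(M)\,\sigma_4(N-yI).$$
The coefficients of this polynomial in $y$ are smooth functions of $M\ne0$. The function $F_0(M)$ is a continuous root of it, and this root is simple at $M=M_\theta$. By the implicit function theorem, $F_0$ is smooth near $M_\theta$. \eop

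{\it Proof of Theorem 1.1.} The function $w$ is odd, smooth outside $0$, and positively homogeneous of order $2-\delta$. By Lemma 2.2, its Hessian at any unit vector is orthogonally conjugate to some $M_\theta$. So Proposition 3.1 supplies all the hypotheses of Lemma 2.1, which gives the theorem. \eop

{\it Proof of Corollary 1.2.} By Lemma 2.1, $w$ is a viscosity solution of $F_0(D^2w)=0$. We put $F_0$ in the form (1.4) by the standard argument for homogeneous operators. Let $\mathcal A=\{A:\mu I\le A\le\mu^{-1}I\}$. If $\mu>0$ is small, then (1.2), applied to the positive and negative parts of $M-Y$, gives
$$F_0(M)\ge F_0(Y)+\min_{A\in\mathcal A}\tr\big(A(M-Y)\big)\quad\text{for all }M,Y .$$
Put $\mathcal A_Y=\{A\in\mathcal A:\tr(AY)\ge F_0(Y)\}$. The set $\mathcal A$ is compact and convex, and the expression in braces below is affine in each of $A$ and $t$. So the minimax theorem allows us to exchange the infimum and the supremum, and we get
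$$\inf_{A\in\mathcal A_Y}\tr(AM)=\inf_{A\in\mathcal A}\,\sup_{t\ge0}\big\{tF_0(Y)+\tr\big(A(M-tY)\big)\big\}\le F_0(M).$$
In particular $\mathcal A_Y$ is nonempty. Equality holds for $Y=M$, so $F_0(M)=\sup_Y\inf_{A\in\mathcal A_Y}\tr(AM)$. This is (1.4), with $b=Y$, $a\in\mathcal A$, and $A_{ab}$ the point of $\mathcal A_Y$ nearest to $a$. \eop

\bigskip
\centerline{REFERENCES}

\medskip\noindent
[CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, R.I., 1995.

\medskip\noindent
[Ch1] B.Z. Chu, {\it Nirenberg's theorem and singular solutions from traceless symmetric matrices}, arXiv:2609.25416.

\medskip\noindent
[Ch2] B.Z. Chu, {\it Singular solutions from simple Euclidean Jordan algebras}, arXiv:2611.04378.

\medskip\noindent
[HL] F.R. Harvey, H.B. Lawson, Jr., {\it Hyperbolic polynomials and the Dirichlet problem}, arXiv:0912.5220.

\medskip\noindent
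[NTV1] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. 231 (2012), 1589--1597.

\medskip\noindent
[NTV2] N. Nadirashvili, V. Tkachev, S. Vl\u adu\c t, {\it Nonlinear Elliptic Equations and Nonassociative Algebras}, Math. Surveys Monogr. 200, Amer. Math. Soc., Providence, R.I., 2014.

\medskip\noindent
[NV1] N. Nadirashvili, S. Vl\u adu\c t, {\it Nonclassical solutions of fully nonlinear elliptic equations}, Geom. Funct. Anal. 17 (2007), 1283--1296.

\medskip\noindent
[NV2] N. Nadirashvili, S. Vl\u adu\c t, {\it Octonions and singular solutions of Hessian elliptic equations}, Geom. Funct. Anal. 21 (2011), 483--498.

\medskip\noindent
[NV3] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian fully nonlinear elliptic equations}, Adv. Math. 228 (2011), 1718--1741.

\medskip\noindent
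[NV4] N. Nadirashvili, S. Vl\u adu\c t, {\it Singular solutions of Hessian elliptic equations in five dimensions}, J. Math. Pures Appl. 100 (2013), 769--784; arXiv:1211.5812.

\medskip\noindent
[Tk] V. Tkachev, {\it A Jordan algebra approach to the cubic eiconal equation}, J. Algebra 419 (2014), 34--51.

\end{document}
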